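\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb}
\usepackage[leqno]{amsmath}

\newtheoremstyle{slanted}{\medskipamount}{\medskipamount}{\slshape}{0pt}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{upright}{\medskipamount}{\medskipamount}{\upshape}{0pt}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{titled}{\medskipamount}{\medskipamount}{\upshape}{0pt}%
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmnote{#3}}

\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{upright}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{titled}
\newtheorem{hpg}[thm]{}

\newcommand{\X}{\mathbb{X}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\G}{\mathcal{G}_{\X}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Compact generation of homotopy categories]
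{A direct proof of compact generation for homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Compact object, compactly generated category, homotopy
  category, pure exact sequence, right resolution}

\subjclass[2020]{16E05, 18G25, 18G35, 18G80}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of the criterion of Holm and
  J{\o}rgensen for compact generation of a homotopy category
  $\sK(\X)$. Each of its three assertions is obtained by substituting
  into a single elementary lemma. No mapping cones, long exact
  sequences, or total Hom complexes are used.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a ring $R$ and a class $\X$ of $R$--modules which admits
coproducts and direct summands. Two well-known results provide compact
generators for the homotopy category $\sK(\X)$. J{\o}rgensen
\cite[thm.\,2.4]{Jorgensen} treats the projective modules over a
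coherent ring whose flat modules have finite projective dimension, and
Krause \cite[prop.\,2.3]{Krause} treats the injective modules over a
noetherian ring.

Holm and J{\o}rgensen \cite[thm.\,3.1]{HJ} put both results under one
roof. If the finitely presented modules $M$ have right
$\X$--resolutions $X(M)$, then these resolutions are compact, and their
shifts generate $\sK(\X)$ precisely when the pure exact complexes in
$\sK(\X)$ split. For a later application see \cite{Dalezios}.

The proofs known to us, of the theorem and of its two forerunners, begin
by establishing a natural isomorphism
\begin{equation}
  \tag{$\dagger$}
  \Hom_{\sK(\X)}(X(M),Y) \,\cong\, \operatorname{H}^0\Hom_R(M,Y).
\end{equation}
In \cite{HJ} it is deduced from a result of Christensen, Frankild, and
Holm \cite[prop.\,(2.7)(b)]{CFH} on quasi-isomorphisms of total Hom
complexes. In \cite[sec.\,1]{Jorgensen} and \cite[lem.\,2.1]{Krause},
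which are the shortest treatments we know, one completes $M \to X(M)$ to
a triangle and quotes a classical vanishing result for the third vertex.

In this note we prove the full theorem directly from the definitions.
The only tool is Lemma \eqref{lem:key}, which solves the equation
$f=\partial s+s\partial$ when the restriction of $s$ to $M$ is a
prescribed map $h$. The case $h=0$ gives compactness. Letting pure
exactness supply $h$ gives one half of the criterion for generation, and
the case $f=0$ gives the other half.

The induction which proves the lemma is not new. It is the one behind
the comparison theorem for resolutions, see \cite[chap.\,V]{CE} and
\cite{EM}, and it also underlies the proofs just mentioned,
cf.~\cite[sec.\,2]{CFH}. Merging existence and uniqueness into one
lifting statement is likewise an old device, familiar from the homotopy
extension and lifting property in topology \cite[chap.\,10]{May}. We
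claim no new homological principle. The simplification is that the
machinery which has stood between this induction and the theorem is
removed.

Section \ref{sec:prelim} contains the definitions, and Section
\ref{sec:main} contains the whole proof. In Section \ref{sec:summary} we
compare it with the earlier ones.

\section{Preliminaries} \label{sec:prelim}

This section fixes the terminology which is needed to state the theorem.

\begin{hpg}[Setup]
  Modules are left modules over a ring $R$, and $\X$ is a class of
  modules closed under set-indexed coproducts and direct summands.
  Complexes have upper indices and may be unbounded. Every differential
  is written $\partial$. The shift $\Sigma^nY$ has $Y^{i+n}$ in degree
  $i$ and differential $(-1)^n\partial$.
\end{hpg}

\begin{hpg}[The homotopy category] \label{hpg:K}
  A \emph{null-homotopy} of a chain map $f \colon X \to Y$ is a family
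  of homomorphisms $s^n \colon X^n \to Y^{n-1}$ with
  \[
    f^n = \partial s^n + s^{n+1}\partial
    \qquad\text{for all } n \in \mathbb{Z}.
  \]
  The category $\sK(\X)$ consists of the complexes with terms in $\X$
  and the chain maps modulo null-homotopic ones. Its coproducts are
  formed degreewise.

  A complex $Y$ is zero in $\sK(\X)$ if and only if it is \emph{split
  exact}, that is, exact with each module of cycles $Z^n$ a direct
  summand of $Y^n$. Indeed, if $1=\partial s+s\partial$, then
  $\partial s$ is a retraction of $Y^n$ onto $Z^n$ with values in the
  boundaries. Conversely, if $Y$ is exact and $Y^n=Z^n\oplus W^n$, let
  $s^n$ be zero on $W^n$ and inverse to
  $\partial \colon W^{n-1}\to Z^n$ on $Z^n$.
\end{hpg}

\begin{dfn} \label{dfn:compact}
  An object $C$ of $\sK(\X)$ is \emph{compact} if the canonical map
  \[
    \textstyle \coprod_{i} \Hom_{\sK(\X)}(C,Y_i) \longrightarrow
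    \Hom_{\sK(\X)}(C,\coprod_{i} Y_i)
  \]
  is bijective for each family $(Y_i)$. Composing with the projections
  shows that this map is always injective. Thus $C$ is compact when each
  morphism $C \to \coprod_i Y_i$ factors through a finite subcoproduct.

  A set of objects \emph{generates} $\sK(\X)$ if every object which
  receives only zero morphisms from its members is itself zero.
\end{dfn}

\begin{hpg}[Right resolutions]
  A \emph{right $\X$--resolution} of a module $M$ is a complex
  $X(M) = (0\to X^0 \to X^1 \to \cdots)$ in $\sK(\X)$ together with a
  homomorphism $\varepsilon$ such that
  \[
    0 \longrightarrow M \stackrel{\varepsilon}{\longrightarrow} X^0
    \stackrel{\partial}{\longrightarrow} X^1
    \stackrel{\partial}{\longrightarrow} X^2 \longrightarrow \cdots
  \]
  is a complex which $\Hom_R(-,A)$ makes exact for every $A\in\X$.
  Written out, the exactness says:
  \begin{itemize}
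  \item[(E)] If a homomorphism from a term of this complex to a module
    in $\X$ kills the incoming arrow, then it factors through the
    outgoing arrow.
  \end{itemize}
  Equivalently, each arrow starting at $M$ or at some $X^n$ induces an
  $\X$--preenvelope of the cokernel of the arrow before it. This is how
  the notion is phrased in \cite{HJ}. The map $\varepsilon$ need not be
  injective.
\end{hpg}

\begin{hpg}[Pure exact sequences]
  As in \cite{HJ}, a complex $Y$ is \emph{pure exact} if $\Hom_R(M,Y)$
  is exact whenever $M$ is finitely presented. In other words, for such
  $M$, each $u\colon M \to Y^n$ with $\partial u=0$ equals $\partial v$
  for some $v \colon M \to Y^{n-1}$.
\end{hpg}

\section{The criterion for compact generation} \label{sec:main}

We state the theorem first. Its proof follows after one lemma.

\begin{thm}[Holm and J{\o}rgensen] \label{thm:main}
  Suppose that each finitely presented module $M$ has a right
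  $\X$--resolution $X(M)$. Let $\G$ be the set of all $\Sigma^nX(M)$,
  where $n\in\mathbb{Z}$ and $M$ runs through the finitely presented
  modules up to isomorphism. Then:
  \begin{itemize}
  \item[\textup{(a)}] Each object in $\G$ is compact in $\sK(\X)$.
  \item[\textup{(b)}] The set $\G$ generates $\sK(\X)$ if and only if
    each pure exact complex with terms in $\X$ is split exact.
  \end{itemize}
\end{thm}

\begin{lem} \label{lem:key}
  Let $f \colon X(M) \to Y$ be a chain map to a complex $Y$ with terms
  in $\X$. If $h \colon M \to Y^{-1}$ satisfies
  $f^0\varepsilon=\partial h$, then $f$ has a null-homotopy $s$ with
  $s^0\varepsilon=h$.
\end{lem}

\begin{proof}
  Set $s^n=0$ for $n<0$, and use (E) to write $h=s^0\varepsilon$. Then
  $f^0-\partial s^0$ kills $\varepsilon$. If $n\geqslant 0$ and
  $f^n-\partial s^n$ kills the arrow into $X^n$, then (E) gives
  $s^{n+1}$ with $f^n-\partial s^n=s^{n+1}\partial$. The induction
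  continues because
  \[
    (f^{n+1}-\partial s^{n+1})\partial
    = \partial(f^n-s^{n+1}\partial)
    = \partial\partial s^n = 0. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem \eqref{thm:main}]
  ``(a)'': Shifts commute with coproducts, so it is enough to consider a
  chain map $f \colon X(M) \to \coprod_i Y_i$. As $M$ is finitely
  generated, $f^0\varepsilon$ takes values in a finite subcoproduct. Let
  $e$ be the idempotent which projects $\coprod_i Y_i$ onto it. The
  lemma, applied to $f-ef$ with $h=0$, gives $f=ef$ in $\sK(\X)$.

  ``(b)'': By \eqref{hpg:K} it is enough to show that a complex $Y$ in
  $\sK(\X)$ is pure exact if and only if all morphisms from $\G$ to $Y$
  are zero. Both properties are invariant under shifts, so each
  implication need only be checked in one degree.

  Let $Y$ be pure exact, and let $f\colon X(M)\to Y$ be a chain map.
  Since $\partial f^0\varepsilon=f^1\partial\varepsilon=0$, we have
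  $f^0\varepsilon=\partial h$ for some $h$. By the lemma, $f$ is
  null-homotopic.

  Conversely, let all morphisms from $\G$ to $Y$ be zero. Take a
  finitely presented $M$ and $h\colon M\to Y^{-1}$ with $\partial h=0$.
  The lemma, applied to $f=0$, gives $s$ with $s^0\varepsilon=h$ and
  $\partial s+s\partial=0$. Thus $s$ is a chain map
  $X(M)\to\Sigma^{-1}Y$, and by assumption it has a null-homotopy $t$.
  Hence
  \[
    h = s^0\varepsilon = (-\partial t^0+t^1\partial)\varepsilon
    = \partial(-t^0\varepsilon),
  \]
  and so $Y$ is pure exact.
\end{proof}

\section{Summary} \label{sec:summary}

We end by recording what has been saved. Nothing in this section is used
in the proof above.

\begin{hpg}[Comparison with the earlier proofs]
  Suppose that the argument of \cite{Jorgensen,Krause} is written out
  for a general class $\X$, with its quoted ingredient included. It then
  has the following steps.
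  \begin{enumerate}
  \item An induction shows that chain maps from the cone of
    $M\to X(M)$ to $Y$ are null-homotopic.
  \item The triangle of this cone yields a long exact sequence, or a
    quasi-isomorphism of total Hom complexes.
  \item Morphisms in the homotopy category are identified with the
    homology of a Hom complex, which gives $(\dagger)$ naturally in $Y$.
  \item Compactness is transported along $(\dagger)$, using that both
    $\Hom_R(M,-)$ and homology preserve coproducts.
  \item The complexes which receive no non-zero morphism from $\G$ are
    read off from $(\dagger)$.
  \end{enumerate}
  The proof in \cite{HJ} has the same shape, with a reference to
  \cite{CFH} in place of (1) and (2).

  Section \ref{sec:main} keeps the induction from (1), but runs it on
  $X(M)$ itself with a prescribed starting value. Steps (2) and (3)
  disappear. Step (4) becomes the remark that finitely many elements of
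  a direct sum have finite support, and (5) becomes two substitutions
  into the lemma. In particular, the proof uses neither the triangulated
  structure of $\sK(\X)$ nor the uniqueness of resolutions.
\end{hpg}

\begin{rmk}
  A reader who wants $(\dagger)$ for other purposes can recover it from
  Lemma \eqref{lem:key}. The assignment $f\mapsto f^0\varepsilon$
  induces a natural map from the left side of $(\dagger)$ to the right
  side. It is injective by the lemma, and surjective by the case $f=0$
  of the lemma with $\Sigma Y$ in place of $Y$.
\end{rmk}

\begin{hpg}[How to check the splitting condition]
  Later work has made the condition in Theorem \eqref{thm:main}(b)
  automatic in many cases. Over any ring, a pure exact complex is split
  exact if all its terms are pure projective, see
  \cite{Neeman,Emmanouil} and \cite[thm.\,4.1]{BCE}. The same holds if
  all its terms are pure injective, see \cite{Stovicek}. For a class
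  $\X$ of either kind, one therefore only has to produce the right
  resolutions.
\end{hpg}

\end{document}
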